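# Intrinsic Charm at High $Q^2$ from QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from QCD the intrinsic charm contribution to deep-inelastic scattering at high $Q^2$, at order $1/m_c^2$ and with one-loop coefficients. The result is a closed formula for the $x$ dependence of both $c$ and $\bar c$ in terms of twist-four correlators of the light fields. Charm and anticharm differ already at this order, through an operator that we give explicitly. For benchmark parton distributions, the two-gluon part changes the HERA $e^+p$ neutral and charged current rates at an $eq$ mass of 200 GeV by at most 0.81% and 2.1% times $\Lambda^2/m_c^2$, where $\Lambda$ measures the gluon virtuality.

---

The HERA cross sections at high $Q^2$ and large $x$ are sensitive to an intrinsic charm (IC) component of the proton. Gunion and Vogt [1] evaluated its effect with two versions of the five-quark wave function of Ref. [2]. Near an $eq$ mass $M=200$ GeV they found enhancements of 6% and 12% in $e^+p$ neutral current (NC) scattering, and 30% and 70% in $e^+p$ charged current (CC) scattering. A meson cloud model, with $\bar c$ harder than $c$, gives much more [3]. The NNPDF fits now report evidence for IC and a hint of $c\neq\bar c$ [4]. The CTEQ-TEA group finds the evidence inconclusive and stresses that the link between such models and QCD correlation functions is missing [5].

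In this Letter, we replace the model wave function by a QCD calculation. We obtain the complete one-loop term of order $1/m^2$, where $m\equiv m_c$, in the charm distribution. It contains a part odd under charge conjugation, so the equality of the IC contributions to $e^+p$ and $e^-p$ scattering in Ref. [1] is not a consequence of QCD even at leading power. We also bound the contribution of its two-gluon part to the HERA rates. The proton matrix elements that enter the formula are not computed here.

The model of Ref. [1] assigns to the state $|uudc\bar c\rangle$ the probability density

$$dP\propto\left(\frac{x_cx_{\bar c}}{x_c+x_{\bar c}}\right)^n\delta\Big(1-\sum_i x_i\Big)\prod_i dx_i,\qquad n=2\ \text{or}\ 8. \tag{1}$$

The alternative is to expand charm operators in $1/m$, an idea that goes back to Ref. [6]. Franz, Polyakov and Goeke [7] carried this out for one moment of the unpolarized distribution, the momentum fraction. Polyakov and Sieverding [8] treated the vector and tensor currents and proposed an extension to the twist-two operators. Hou et al. [9] described the graphs that produce the $1/m^2$ term in the distribution. At leading twist, the matching is known to three loops, where a small asymmetry first appears [10]. Estimates of the nonperturbative asymmetry have relied on fits or models [3,4,11]. To our knowledge, the full $x$ dependence at order $1/m^2$, including the asymmetry, has not been derived before.

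We use the metric $(-+++)$, the notation $\hat v=\gamma^\mu v_\mu$, and the Lagrangian $-\bar c(\hat D+m)c$ with $D_\mu=\partial_\mu-ig_sA^a_\mu t^a$. For a lightlike vector $z$ and $\nu=p\cdot z$, the charm distribution is defined by the spin-averaged matrix element

$$\langle p|\,i\bar c\,\hat z\,e^{z\cdot D}c\,|p\rangle=2\nu\int_{-1}^1dx\,e^{ix\nu}c(x),\qquad c(-x)=-\bar c(x). \tag{2}$$

The result will involve the color matrices

$$F_{\mu\nu}=[D_\mu,D_\nu],\qquad J_\nu=[D^\mu,F_{\mu\nu}],\qquad e_\mu=z^\nu F_{\nu\mu},\qquad j=z\cdot J .$$

By the equation of motion, $J_\nu=-g_s^2t^a\sum_q\bar q\gamma_\nu t^aq$, so light-quark operators are included through $J$.

For any operator $\phi$, let $\phi(u)=e^{uz\cdot D}\phi\,e^{-uz\cdot D}$. For a field, this is its value at the point $uz$ with Wilson lines attached. A dot denotes $d/du$, and $\bar u=1-u$. The average along the line and the primitive with zero average are

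$$\langle\phi\rangle=\int_0^1du\,\phi(u),\qquad(\mathcal I\phi)(u)=\int_0^1dv\,[v-\theta(v-u)]\,\phi(v).$$

With subscripts 0 and 1 denoting values at $u=0$ and $u=1$, define

$$\begin{aligned}
&a_\mu=\mathcal Ie_\mu,\qquad b_\mu=\mathcal Ia_\mu,\qquad E_\mu=\langle e_\mu\rangle,\qquad\rho=-\mathcal I^2\big(j+[a^\mu,e_\mu]\big),\\
&\Phi_{\mu\nu}=\langle F_{\mu\nu}-[a_\mu,a_\nu]\rangle,\qquad f_{\mu\nu}=\mathcal I\big(F_{\mu\nu}-[a_\mu,a_\nu]-\Phi_{\mu\nu}\big),\\
&L_{\mu\nu}=\tfrac12\langle[a_\mu,b_\nu]\rangle,\qquad\ell=L^\mu{}_\mu,\\
&s=\langle a^2\rangle+2\rho_0-2\ell,\qquad w=\langle j+2(a-a_0)\cdot e\rangle .
\end{aligned}\tag{3}$$

Each of these is an explicit integral of fields on the light ray.

Our main result is that the $1/m^2$ term in the charm distribution at the scale $\mu=m$ is given by

$$\int_{-1}^1dx\,e^{ix\nu}c_{\rm IC}(x)=\frac{i\,\langle p|X|p\rangle}{32\pi^2m^2\nu},\qquad
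X={\rm tr}\left\{z\cdot\frac{\partial}{\partial z}\Big(4R-\langle F_{\mu\nu}\rangle\langle F^{\mu\nu}\rangle\Big)+Y\right\}, \tag{4}$$

where tr is the color trace and

$$\begin{aligned}
R={}&\tfrac1{12}\Phi_{\mu\nu}\Phi^{\mu\nu}+\Phi_{\mu\nu}\big\langle\{a^\mu,b^\nu\}+4[b^\mu,b^\nu]\big\rangle+\tfrac12\big(\langle a^2\rangle-2\ell\big)^2+4L_{\mu\nu}L^{\mu\nu}\\
&+\big\langle2a^2\rho-6\rho^2-f_{\mu\nu}f^{\mu\nu}-4\rho[a^\mu,b_\mu]-4f_{\mu\nu}[a^\mu,b^\nu]\big\rangle ,
\end{aligned}\tag{5}$$

$$\begin{aligned}
Y={}&-2sw+2\langle F_{\mu\nu}\rangle\big(E^\mu a_1^\nu+a_0^\nu E^\mu\big)\\
&+2E^\nu\big\langle(1-2u)\big(J_\nu-[a^\mu,F_{\mu\nu}]\big)-2[b^\mu-b_0^\mu,F_{\mu\nu}]\big\rangle .
\end{aligned}\tag{6}$$

No expansion in the number of soft gluons has been made. For each moment, the corrections are of relative order $\alpha_s(m)$ or carry a further power of $1/m^2$. The expansion need not be uniform as $x\to1$.

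To derive Eq. (4), we contract the charm fields in Eq. (2) in a background gluon field, as in Refs. [7,12]. Each order in $z$ is a polynomial, so we may work in Euclidean space and set $z^2=0$ before integrating over the proper time $T$. Write Tr for the color and Dirac trace. The propagator is $(m-\hat D)\int dT\,e^{-Tm^2}e^{T\hat D^2}$, and the operator at the point $r$ becomes

$$O=i\int_0^\infty dT\,e^{-Tm^2}\,{\rm Tr}\,\big(\hat z\,e^{z\cdot D}\hat D\,e^{T\hat D^2}\big)(r,r). \tag{7}$$

Here $\hat D^2=\Delta\equiv D^2+\Sigma$, with $\Sigma=\frac12\gamma^\mu\gamma^\nu F_{\mu\nu}$. A forward matrix element depends only on $\int d^4r\,O$. We write $\simeq$ for equality after taking the trace and this integral.

Evaluate the kernel in plane waves $e^{ik\cdot r}$ [13] and shift $ik\to iq-z/2T$. This gives

$$\big(e^{z\cdot D}e^{T\Delta}\big)(r,r)=\frac{e^{-z^2/4T}}{(4\pi T)^2}\sum_kT^kH_k,\qquad
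\sum_kT^kH_k=\overline{\mathcal P\exp\int_0^1du\,[T\Delta(u)+\lambda\cdot D(u)]}. \tag{8}$$

Larger $u$ stands to the left. The bar is the Gaussian average over $\lambda=2iTq$, for which $\overline{\lambda_\mu\lambda_\nu}=-2T\eta_{\mu\nu}$. A constant shift of $D_\mu$ can be absorbed in $q$, so every $H_k$ is a multiplication operator.

Since $\dot D_\mu(u)=e_\mu(u)$, we have $\{\hat ze^{z\cdot D},\hat D\}=(2z\cdot D+\hat z\hat E)e^{z\cdot D}$. Symmetrizing the position of $\hat D$ in Eq. (7) then gives

$$O\simeq\frac{i}{16\pi^2}\sum_{k\ge1}X_k\int_0^\infty dT\,T^{k-2}e^{-Tm^2},\qquad
X_k=z\cdot\partial_z\,{\rm Tr}\,H_k+\tfrac12{\rm Tr}\,\hat z\hat EH_k . \tag{9}$$

The term $k=1$ is the logarithm of extrinsic charm, and $k=2$ is the $1/m^2$ term. It remains to show that $X_2\simeq X$.

We will permute factors cyclically even when they contain derivatives. This is allowed because a shift-invariant polynomial $G$ that is a sum of commutators has $\int d^4r\,{\rm tr}\,G=0$. To see this, take fields with finitely many Fourier modes on a torus, and truncate every factor to a momentum box of side $K$. The resulting finite matrix is traceless. Its diagonal elements in the interior of the box all equal the volume average of ${\rm tr}\,G$. The $O(K^3)$ elements near the boundary are bounded uniformly in $K$, because shift invariance removes the large momentum. Dividing by $K^4$ proves the claim, which extends to smooth fields by continuity.

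Consider first ${\rm Tr}\,H_2$. Set $P_\mu=\langle D_\mu\rangle$ and $\nabla_\mu=[P_\mu,\,\cdot\,]$. Then $D=P+a$ and $a=\dot b$, where $b$ is periodic in $u$ with zero average. From $F_{\mu\nu}=[D_\mu,D_\nu]$ and $[D^\mu,e_\mu]=-j$, the quantities in Eq. (3) are

$$\Phi_{\mu\nu}=[P_\mu,P_\nu],\qquad f_{\mu\nu}=\nabla_\mu b_\nu-\nabla_\nu b_\mu,\qquad\rho=\nabla\cdot b. \tag{10}$$

Extending $D(u)$ periodically, direct integration gives

$$\int_{u>v>v'>u-1}D(v)\cdot D(v')=\tfrac12P^2-\rho(u)+\ell . \tag{11}$$

In particular, $H_1=s+\langle\Sigma\rangle$.

The coefficient $H_2$ has terms with two, one and no factors of $\Delta$. In those with one factor, the three orderings combine cyclically into Eq. (11). With $V=a^2+\Sigma$, the first two classes give

$$\tfrac12\big(P^2+\langle V\rangle\big)^2-\big(P^2+\langle V\rangle\big)\big(P^2+2\ell\big)+2\big\langle(\{P^\mu,a_\mu\}+V)\rho\big\rangle . \tag{12}$$

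The third class is the quartic term of ${\rm tr}\,\mathcal P\exp\int\lambda\cdot D$. For the moment, let all indices be contracted with $\lambda$. The periodic transformation $e^{b(u)}$ preserves this trace and changes the generator to

$$e^{-b}(P+a)e^b-e^{-b}\partial_ue^b=P+\Big([P,b]+\tfrac12[a,b]\Big)+\Big(\tfrac12[[P,b],b]+\tfrac13[[a,b],b]\Big)+\dots$$

The omitted terms are commutators of order four and higher. The quartic term of the trace is therefore

$$\tfrac1{24}P^4+\tfrac12P^2L+\tfrac12L^2-\tfrac12\langle[P,b]^2\rangle-\tfrac13\langle[P,b][a,b]\rangle .$$

The Gaussian average supplies $4T^2$ times the sum over the three pairings of indices. With $S_{\mu\nu}=\nabla_\mu b_\nu+\nabla_\nu b_\mu$, its contribution to $H_2$ is

$$\begin{aligned}
&\tfrac12(P^2)^2+\tfrac1{12}\Phi^2+2P^2\ell+4P_\mu P_\nu L^{\mu\nu}+2\ell^2+4L_{\mu\nu}L^{\mu\nu}\\
&\qquad-2\big\langle\rho^2+S_{\mu\nu}\nabla^\mu b^\nu\big\rangle-\tfrac43\big\langle\rho[a^\mu,b_\mu]+S_{\mu\nu}[a^\mu,b^\nu]\big\rangle .
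\end{aligned}\tag{13}$$

The terms containing $P^2$ cancel between Eqs. (12) and (13). The remaining derivatives are removed by three identities:

$$\begin{aligned}
\langle\{P^\mu,a_\mu\}\rho\rangle&\simeq-2P_\nu P_\mu\langle a^\mu b^\nu\rangle,\\
S_{\mu\nu}\nabla^\mu b^\nu&\simeq\tfrac12f^2+2\rho^2-2\Phi_{\mu\nu}[b^\mu,b^\nu],\\
\langle S_{\mu\nu}[a^\mu,b^\nu]\rangle&\simeq\big\langle3f_{\mu\nu}[a^\mu,b^\nu]+2\rho[a^\mu,b_\mu]\big\rangle .
\end{aligned}\tag{14}$$

For the first, expand the product. Two of its four terms are $u$ derivatives of periodic functions, and the other two are equal after integration by parts in $u$. The second follows from $\nabla_\mu b_\nu\nabla^\nu b^\mu\simeq\rho^2-\Phi_{\mu\nu}[b^\mu,b^\nu]$. For the third, write $S_{\mu\nu}=f_{\mu\nu}+2\nabla_\nu b_\mu$, use

$$\nabla_\nu b_\mu[a^\mu,b^\nu]\simeq\rho[a^\mu,b_\mu]-\tfrac12\dot f_{\mu\nu}[b^\mu,b^\nu],$$

and integrate by parts in $u$.

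The symmetric and antisymmetric parts of $\langle a^\mu b^\nu\rangle$ are $L^{\mu\nu}$ and $\frac12\langle\{a^\mu,b^\nu\}\rangle$. Twice the first line of Eq. (14) thus combines with $4P_\mu P_\nu L^{\mu\nu}$ into $\Phi_{\mu\nu}\langle\{a^\mu,b^\nu\}\rangle$. The only term in $\Sigma$ that survives the Dirac trace is $\frac12\langle\Sigma\rangle^2$. Collecting terms,

$${\rm Tr}\,H_2\simeq{\rm tr}\big(4R-\langle F_{\mu\nu}\rangle\langle F^{\mu\nu}\rangle\big). \tag{15}$$

The second term of $X_2$ receives contributions linear and quadratic in $\Sigma$. The linear part of $H_2$ is $\int du\,\mathcal L_u\Sigma(u)$, where

$$\mathcal L_u\phi=\Big[\int_u^1(D^2-2N_+\!\cdot D)\Big]\phi-2N_+^\mu\phi N_{-\mu}+\phi\int_0^u(D^2-2D\cdot N_-),$$

with $N_-(u)=\int_0^uD=uP+b-b_0$ and $N_+=P-N_-$. Its contribution to $X_2$ is $-2\,{\rm tr}\,E^\nu\int du\,\mathcal L_u\dot D_\nu$. We have $\mathcal L_0\phi=s\phi$, $\mathcal L_1\phi=\phi s$, and

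$$\dot{\mathcal L}_u\phi=(2N_+-D)^\mu[D_\mu,\phi]+[D_\mu,\phi](2N_--D)^\mu .$$

Integrate by parts in $u$ and use $E\cdot D(1)-D(0)\cdot E=w$. The contribution becomes

$$-2sw+2E^\nu\big\langle(1-2u)\nabla^\mu F_{\mu\nu}-2[b^\mu-b_0^\mu,F_{\mu\nu}]-\{a^\mu,F_{\mu\nu}\}\big\rangle . \tag{16}$$

The quadratic part of $H_2$ is $\int_{u>v}\Sigma(u)\Sigma(v)$. It contributes

$$2E^\mu\!\int_{u>v}\!\big[e^\nu(u)F_{\mu\nu}(v)-F_{\mu\nu}(u)e^\nu(v)\big]=2E^\mu\big\langle a_1^\nu F_{\mu\nu}+F_{\mu\nu}a_0^\nu-\{a^\nu,F_{\mu\nu}\}\big\rangle . \tag{17}$$

The anticommutators in Eqs. (16) and (17) cancel. Since $\nabla^\mu F_{\mu\nu}=J_\nu-[a^\mu,F_{\mu\nu}]$, the sum is $Y$. This completes the derivation of Eq. (4).

The sign and normalization can be tested on the term $k=1$ of Eq. (9), which is

$$X_1\simeq{\rm tr}\big(4z\cdot\partial_z\langle a^2\rangle-2E^2\big)\simeq-4\int_0^1dt\,(t^2+\bar t^{\,2})\int_0^tdt'\,{\rm tr}\,e(t')\cdot e(0).$$

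The gluon distribution is defined by $\langle p|{\rm tr}\,e(t)\cdot e(0)|p\rangle=-g_s^2\nu^2\int_0^1d\xi\,\xi g(\xi)\cos\xi\nu t$. We recover the standard result $c=(\alpha_s/2\pi)\ln(\mu^2/m^2)\,P_{qg}\otimes g$.

We now separate charm from anticharm. Charge conjugation takes each field, and each commutator of fields, to minus its transpose. The odd part of $X$ is therefore

$$\begin{aligned}
X_{\rm odd}={\rm tr}\Big\{&4z\cdot\partial_z\Big(\Phi_{\mu\nu}\langle\{a^\mu,b^\nu\}\rangle+2\langle a^2(\rho-\ell)\rangle\Big)-2\langle a^2\rangle(w-E^2)\\
&-4(\rho_0-\ell)E^2-2\langle F_{\mu\nu}\rangle\{a_0^\mu,a_1^\nu\}\Big\}.
\end{aligned}\tag{18}$$

Inserted in Eq. (4), it gives $\int_0^1dx\,(c-\bar c)_{\rm IC}\cos x\nu$. The rest of $X$ gives $c+\bar c$.

Any moment follows by Taylor expansion in $z$. With $\tau=u-\frac12$, $\omega=\frac12\tau^2-\frac1{24}$, and fields at the midpoint, the terms needed for the lowest moments are

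$$a=\tau e+\omega\dot e,\qquad b=\omega e+\big(\tfrac16\tau^3-\tfrac1{24}\tau\big)\dot e,\qquad\rho=-\omega j,\qquad f=\omega\dot F .$$

The term of order $z$ is a total derivative, so $\int(c-\bar c)\,dx=0$, as required.

At order $z^2$, put $\mathcal T=F^{\mu\nu}[e_\mu,e_\nu]$. The terms $R$, $\langle F\rangle^2$ and $Y$ contribute $-(\dot F^2+j^2+\mathcal T)/120$, $-\dot F^2/12$ and $(j^2-e\cdot\dot J+\mathcal T)/3$, respectively. The Bianchi identity gives $\dot F^2\simeq-2e\cdot\dot J-2\mathcal T$, and so

$$\int_0^1dx\,x\,(c+\bar c)_{\rm IC}=\frac{\langle p|{\rm tr}\,(4j^2-8e\cdot\dot J+\mathcal T)|p\rangle}{480\pi^2m^2\nu^2}. \tag{19}$$

This is the previously known moment. Contracting Eq. (48) of Ref. [7] with $z^\mu z^\nu$, dropping total derivatives and using the same Bianchi identity reproduces all three coefficients.

At order $z^3$, put $\mathcal A=F_{\mu\nu}\{\dot e^\mu,e^\nu\}$ and $\mathcal B=je^2$. Then $R\simeq\mathcal A/360-\mathcal B/180$ and $Y\simeq(\mathcal B-\mathcal A)/6$. The cubic term of $X$ is thus $X^{(3)}={\rm tr}(3\mathcal B-4\mathcal A)/30$, and

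$$\int_0^1dx\,x^2(c-\bar c)_{\rm IC}=\frac{-i\,\langle p|{\rm tr}\,\big(3je^2-4F_{\mu\nu}\{\dot e^\mu,e^\nu\}\big)|p\rangle}{480\pi^2m^2\nu^3}. \tag{20}$$

This is the moment singled out in Ref. [5] for lattice study. The operator has color structure $d^{abc}$, and it is not a total derivative. For example, take $A_\mu=t^8\sum_{i=1,2}\epsilon_{i\mu}\varphi_i(k\cdot r)$, with $k,\epsilon_1,\epsilon_2$ mutually orthogonal and $\epsilon_1\cdot z=0$. Then $\mathcal A\simeq-3\mathcal B$, and

$$X^{(3)}\propto k^2(k\cdot z)^2(\epsilon_2\cdot z)\,\varphi_2''\,(\varphi_1')^2$$

up to a total derivative. Its integral is generically nonzero. The asymmetry therefore enters at the same order in $1/m$, and in the loop expansion, as IC itself. By contrast, the charm vector current begins at $1/m^4$ at one loop [7,8].

The two coefficients in Eq. (20) can be checked independently in an Abelian field. The functional trace of $[\hat D,(z\cdot r)(z\cdot D)^2]\hat De^{T\hat D^2}$ vanishes. Hence $X^{(3)}$ is half the variation of ${\rm Tr}\,H_3|_{z=0}$ under $\delta\hat D=\frac12\{h^{\mu\nu}\gamma_\mu,D_\nu\}$, with $h^{\mu\nu}=(z\cdot r)e^\mu z^\nu$. The symmetric part of $h$ is a perturbation of the metric. Its effect follows from the Drummond–Hathrell action [14], which in terms of the curvature $\mathcal R$ reads

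$${\rm Tr}\,H_3\simeq\tfrac1{90}\big(24J^2+5\mathcal RF^2-26\mathcal R_{\mu\nu}F^{\mu\alpha}F^\nu{}_\alpha+2\mathcal R_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}\big).$$

This part gives $(3\mathcal B-4\mathcal A)/30+\Theta$, where $\Theta=\frac1{12}(z\cdot r)(j\dot F_{\mu\nu}F^{\mu\nu}-2J^\mu\dot F_{\mu\nu}e^\nu)$. The antisymmetric part is equivalent to an axial vector field and gives $-\Theta$. The sum agrees with Eq. (20).

To compare with the shapes in Eq. (1), we isolate the terms of $X$ with just two factors of $F$ or $J$, which we call the two-gluon part. Define

$$C_F={\rm tr}\,F_{\mu\nu}(t)F^{\mu\nu}(0),\qquad C_j={\rm tr}\,j(t)j(0),\qquad C_J=\tfrac12{\rm tr}\,[e(t)\cdot J(0)-J(t)\cdot e(0)].$$

At this order, with $t=|u-v|$,

$$\langle f^2\rangle=\tfrac12\iint\big(\tfrac16-t\bar t\,\big)F_{\mu\nu}(u)F^{\mu\nu}(v),\qquad
\langle\rho^2\rangle=\tfrac1{24}\iint\big(u^2\bar u^2+v^2\bar v^2-t^2\bar t^{\,2}\big)j(u)j(v).$$

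Translation invariance then gives

$$\begin{aligned}
{\rm tr}\,(4R-\langle F\rangle^2)&\to\int_0^1dt\,\Big[(4t\bar t^{\,2}-2\bar t\,)C_F+\big(\tfrac23\bar t^{\,3}-2\bar t^{\,4}+\tfrac65\bar t^{\,5}\big)C_j\Big],\\
{\rm tr}\,Y&\to\int_0^1dt\,\Big[4t\bar t\,C_J+\big(2\bar t^{\,2}-\tfrac43\bar t^{\,3}\big)C_j\Big].
\end{aligned}$$

Now $z\cdot\partial_zC_j=2C_j+t\,dC_j/dt$, and $z\cdot\partial_zC_F\simeq-2tC_J$ up to terms with three fields. After integration by parts,

$$X_{gg}=8\int_0^1dt\,t\bar t\,\Big[(1-t\bar t\,)\,C_J(t)+(1-3t\bar t\,)\int_0^tC_j\Big]. \tag{21}$$

We take Eq. (21) as the precise definition of the two-gluon part. Every term of $X-X_{gg}$ has at least three fields.

Introduce distributions $h_T$ and $h_L$ by

$$\langle p|C_J+\textstyle\int_0^tC_j|p\rangle=-g_s^2\nu\int_0^1d\xi\,h_T\sin\xi\nu t,\qquad
\langle p|\int_0^tC_j|p\rangle=-g_s^2\nu\int_0^1d\xi\,h_L\sin\xi\nu t .$$

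In a weak field these are the densities of transverse and longitudinal gluons, weighted by their virtuality $k^2$. Equations (4) and (21) give

$$c_{gg}(x)=\bar c_{gg}(x)=\frac{\alpha_s}{2\pi m^2}\int_x^1\frac{d\xi}{\xi}\Big[2t^2\bar t^{\,2}\,h_L(\xi)-t\bar t\,(1-t\bar t\,)\,h_T(\xi)\Big],\qquad t=\frac x\xi . \tag{22}$$

The $x$ dependence can be tested against the virtual photon wave functions [15]. Their squares, for transverse and longitudinal polarization, are proportional to

$$\frac{(t^2+\bar t^{\,2})q_\perp^2+m^2}{(q_\perp^2+m^2+t\bar tk^2)^2},\qquad\frac{4t^2\bar t^{\,2}k^2}{(q_\perp^2+m^2+t\bar tk^2)^2}.$$

After integration with $\frac12dq_\perp^2$, the coefficients of $k^2/m^2$ are exactly the two kernels of Eq. (22).

At fixed pair momentum, Eq. (1) is proportional to $(t\bar t\,)^n$. The choice $n=2$ is thus the longitudinal kernel. The transverse kernel combines $n=1$ and $n=2$, and $n=8$ does not occur in the two-gluon part. The transverse kernel is also negative: $c_{\rm IC}$ is a correction to extrinsic charm and need not be a probability density.

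We turn to HERA. For $Q\gg m$, Eq. (4) is a boundary condition for ordinary four-flavor evolution [9]. We work at leading order and hold the light-parton inputs fixed. Each quark or antiquark distribution then evolves as

$$q_i(Q)=\mathcal U\otimes q_i+\mathcal V_i\otimes\sum_lq_l+\mathcal W_i\otimes g , \tag{23}$$

with inputs at $\mu=m$. The kernel $\mathcal U$ collects the ladders in which the evolving parton is never a gluon. All three kernels are nonnegative, and they involve only momentum fractions above $x$.

The reduced CC cross sections for $e^\mp p$ are $\tilde\sigma^-=x[u+c+(1-y)^2(\bar d+\bar s)]$ and $\tilde\sigma^+=x[\bar u+\bar c+(1-y)^2(d+s)]$. The $\mathcal V$ terms cancel in the difference of their IC contributions, leaving

$$\delta\tilde\sigma^--\delta\tilde\sigma^+=x\;\mathcal U\otimes(c-\bar c)_{\rm IC}. \tag{24}$$

This difference vanishes in the model of Ref. [1]. In QCD it is fixed by Eq. (18). Its integral with weight $x$ is Eq. (20) multiplied by

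$$\left[\frac{\alpha_s(m_b)}{\alpha_s(m)}\right]^{2/3}\left[\frac{\alpha_s(Q)}{\alpha_s(m_b)}\right]^{50/69}.$$

The effect of Eq. (22) can be bounded without choosing shapes for $h_T$ and $h_L$. At a center-of-mass energy of 300 GeV, $M=200$ GeV corresponds to $x=4/9$. Define the virtuality scale

$$\Lambda^2=\sup_{\xi\ge4/9}\ (1-\xi)\,\frac{|h_T(\xi)|+|h_L(\xi)|}{g(\xi)} ,$$

where the factor $1-\xi$ allows for the kinematic growth of the virtuality at large $\xi$. We use the Les Houches benchmark input [16], for which $m^2=2\ {\rm GeV}^2$, $\alpha_s(m)=0.35$ and

$$xg=1.7x^{-0.1}(1-x)^5,\qquad xu_v=5.1072\,x^{0.8}(1-x)^3,\qquad xd_v=3.06432\,x^{0.8}(1-x)^4 .$$

Both kernels in Eq. (22) are bounded in magnitude by $t\bar t=x(\xi-x)/\xi^2$. Using $\xi^{-4.1}\le x^{-4.1}$ in the integral, we find for $x\ge4/9$

$$|c_{gg}(x)|\le\frac{\alpha_s\Lambda^2}{2\pi m^2}\,\frac{1.7}{30}\,x^{-3.1}(1-x)^6 .$$

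The ratios of this bound to $d_v$ and $u_v$ decrease with $x$. Hence $|c_{gg}|\le\kappa d_v$ and $|c_{gg}|\le\kappa u_v/3$ on the whole interval, with $\kappa=3.35\times10^{-3}\Lambda^2/m^2$. Convolution with the kernels of Eq. (23) preserves these inequalities. In particular, the $\mathcal V$ terms change by at most the fraction $2\kappa/3$.

For the $\mathcal U$ terms, we take the factorization scale to be $M$ and integrate over $y\ge0.4$, the cut used in Ref. [1]. In $e^+p$ CC scattering, the ratio of the $\bar c$ and $d$ parton cross sections is

$$\frac{\int_{0.4}^1dy\,(y+M_W^2/M^2)^{-2}}{\int_{0.4}^1dy\,(1-y)^2(y+M_W^2/M^2)^{-2}}=\frac{0.920}{0.153}<6.1 .$$

In $e^+p$ NC scattering, $c$ and $u$ have equal cross sections. The ratio of $\bar c$ to $u$ is at most $(A_{LL}^2+A_{RR}^2)/(A_{LR}^2+A_{RL}^2)$, where the $A$'s are the $\gamma+Z$ chiral couplings. This ratio is largest at $Q^2=M^2$. For $\sin^2\theta_W=0.231$, the four magnitudes there are 1.100, 0.832, 0.474 and 0.294, so the ratio is below 6.2. The $\mathcal U$ terms therefore change by at most the fractions $7.2\kappa/3$ (NC) and $6.1\kappa$ (CC), and

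$$\left|\frac{\delta_{gg}(d\sigma/dM)}{d\sigma/dM}\right|\le
\begin{cases}0.81\%\times\Lambda^2/m^2, & e^+p\ \text{NC},\\[2pt] 2.1\%\times\Lambda^2/m^2, & e^+p\ \text{CC}.\end{cases} \tag{25}$$

Even at $\Lambda=m$, these limits are about 7 and 14 times smaller than the $n=2$ enhancements of Ref. [1], which used different light-parton inputs. Within the $1/m$ expansion, and for this benchmark, effects of the size found there would have to come mainly from the terms of Eq. (4) with three or four fields. We have no numerical bound on those terms. An absolute prediction requires their proton matrix elements.

In conclusion, Eqs. (4)–(6) give the leading-power intrinsic charm and anticharm distributions in QCD with no assumed wave function. They extend the known momentum fraction to all moments. The two-gluon part contains the $n=2$ shape as its longitudinal term, and it is small at HERA unless the gluon virtuality scale exceeds the charm mass. The remaining terms contain a charm–anticharm asymmetry of the same order in $1/m$, which enters the difference of the $e^-p$ and $e^+p$ cross sections through Eq. (24).
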